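# The Identity Problem is decidable in abelian-by-nilpotent groups and undecidable in abelian-by-polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Identity Problem and the Group Problem are decidable in every finitely generated virtually abelian-by-nilpotent group. This includes $\mathbb Z\wr Q$ for every finitely generated virtually nilpotent $Q$, and extends Dong's theorems for $\mathbb Z\wr\mathbb Z$ and for metabelian groups. We also show that "nilpotent" cannot be replaced by "polycyclic": both problems are undecidable in $\mathbb Z\wr P$ for an explicit group $P=\mathbb Z^{16}\rtimes\mathbb Z^4$.

## 1. Introduction

For a finite subset $S$ of a group, let $S^+$ be the semigroup it generates. The *Identity Problem* asks whether $1\in S^+$. The *Group Problem* asks whether $S^+$ is a group.

More generally, an *automaton* $\mathcal A$ over $G$ is a finite strongly connected digraph with a base vertex and at least one edge, whose edges are labelled in $G$. The labels of nonempty closed directed paths at the base vertex form a *rational subsemigroup* $\Sigma(\mathcal A)$. One-vertex automata give the semigroups $S^+$.

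### Previous results

Both problems are known to be decidable in the following groups:

- $\mathbb Z\wr\mathbb Z$ (Dong [D1]);
- all finitely generated metabelian groups (Dong [D2]);
- finitely generated nilpotent groups (Shafrir [S]; Bodart, Ciobanu and Metcalfe [BoCM]);
- virtually solvable subgroups of $\mathrm{GL}_d(\overline{\mathbb Q})$ (Bodart and Dong [BD]).

The last result is deduced in [BD] from an extension of [D2] to rational subsemigroups of metabelian groups. All the groups listed are virtually nilpotent-by-abelian. On the negative side, both problems are undecidable in $F_2\times F_2$ (Bell and Potapov [BP]). They are also undecidable in groups with undecidable word problem, such as Kharlampovich's 3-step solvable group [K].

### New results

A finitely generated virtually abelian-by-nilpotent group $G$ has an abelian normal subgroup $A$ with $Q=G/A$ virtually nilpotent. The group $Q$ is finitely presented and $\mathbb Z[Q]$ is Noetherian [H]. Hence we can write

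$$G=\mathbb F/[R,R]\langle\!\langle\mathcal W\rangle\!\rangle,\qquad R=\langle\!\langle\mathcal R\rangle\!\rangle,\qquad Q=\mathbb F/R, \tag{1}$$

where $\mathbb F$ is free on a finite set $E$, and $\mathcal R\subset\mathbb F$ and $\mathcal W\subset R$ are finite. We specify $G$ by $(E,\mathcal R,\mathcal W)$. Finite metabelian presentations are a special case.

**Theorem A.** *There is an algorithm which, given a finitely generated virtually abelian-by-nilpotent group $G$ and an automaton $\mathcal A$ over $G$, decides whether $\Sigma(\mathcal A)$ is a group and whether it contains $1$. In particular, the Identity Problem and the Group Problem are decidable in $G$.*

Theorem A contains the main theorems of [D1] and [D2], and the theorem of [BD] on rational subsemigroups of metabelian groups. It is already new for $\mathbb Z\wr H_3(\mathbb Z)$, where $H_3(\mathbb Z)$ is the Heisenberg group. Indeed, every finite-index subgroup of this wreath product has a copy of $\mathbb Z\wr\mathbb Z$ in its derived subgroup, so the group is not virtually nilpotent-by-abelian. We obtain no complexity bound.

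Let $\mathcal O=\mathbb Z[x]/(x^4-x^3-x^2-x+1)$ and $P=(\mathcal O\rtimes\mathbb Z)^4$, where $\mathbb Z$ acts by multiplication by $x$. The group $P$ is polycyclic and metabelian.

**Theorem B.** *The Identity Problem and the Group Problem, for finitely generated subsemigroups, are undecidable in the fixed group $\mathbb Z\wr P$.*

The word problem and even Subgroup Membership are decidable in $\mathbb Z\wr P$ (Remark 10), so the undecidability is specific to semigroups.

### Method

As in [D1, D2], a word equal to $1$ is viewed as a nonnegative flow with connected support, lying in a certain module. Those papers find such flows by extending a local–global principle of Einsiedler, Mouat and Tuncel [EMT], which rests on positivity theorems for commutative polynomials. We keep from [EMT] the two kinds of local obstruction, namely positive characters and initial modules. Our passage from local to global is different. We encode positivity and connectivity in a single closure operator, and prove a finiteness lemma for closure operators on nilpotent groups.

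## 2. Tools

We use the following standard results.

- Group rings of polycyclic-by-finite groups over $\mathbb Z$ or $\mathbb Q$ are Noetherian [H]. So is a skew polynomial ring, twisted by an automorphism, over a Noetherian ring.
- In a polycyclic-by-finite group given by a finite presentation, one can decide subgroup membership, nilpotency and torsion-freeness, and compute kernels, intersections and presentations of subgroups [BCRS].
- The first-order theory of the real field is decidable (Tarski).
- (M. Riesz) Let $\mathcal P$ be a convex cone and $W$ a subspace of a real vector space $V$, with $W+\mathcal P=V$. A linear form on $W$ that is nonnegative on $W\cap\mathcal P$ extends to a form on $V$ that is nonnegative on $\mathcal P$.
- (Schauder–Tychonoff) A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

Modules are left modules, and submodules are given by finite generating sets. The next lemma is essentially known [BaCM, R]. We prove it in the form we need.

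**Lemma 1.** *Given a finitely generated torsion-free nilpotent group $N$ and a submodule $K\le\mathbb Q[N]^k$, one can do the following.*

1. *Decide membership in $K$ and compute the relations among its generators. Hence one can compute intersections of submodules.*
2. *If $N=N_1\rtimes\langle t\rangle$, graded by the exponent of $t$, compute the $\mathbb Q[N_1]$-module of degree-$0$ parts of those elements of $K$ that have degree at most $0$.*
3. *Compute $K\cap\mathbb Q[N']^k$ for a given subgroup $N'\le N$.*

*Proof.* We prove (1) and (2) by induction on Hirsch length. The case $N=1$ is linear algebra. Otherwise write $N=N_1\rtimes\langle t\rangle$. Let $V_{a,b}$ be the free $\mathbb Q[N_1]$-module of vectors with all degrees in $[a,b]$. Translate the generators of $K$ into some $V_{0,d}$ with $d\ge1$. Let $W\le V_{0,d}$ be the least $\mathbb Q[N_1]$-submodule containing them such that

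$$t(W\cap V_{0,d-1})\subseteq W,\qquad t^{-1}(W\cap V_{1,d})\subseteq W.$$

By induction we can compute $W$ by iterating these two operations. The iteration stops by Noetherianity.

Every $f\in K$ can be written as $\sum_{j=a}^b t^jw_j$ with $w_j\in W$ and $a\le0\le b$. Suppose $\deg f\le d$ and $b>0$. Then $w_b\in V_{0,d-1}$, so rewriting $t^bw_b$ as $t^{b-1}(tw_b)$ lowers $b$. We therefore reach $b=0$, and then $f$ and $w_0$ have the same degree-$d$ part. This proves (2).

If $f\in V_{0,d}$, the symmetric rewriting also raises $a$ to $0$. Thus $K\cap V_{0,d}=W$. Since $d$ can be taken arbitrarily large, this decides membership.

Applied to $f=0$, the same rewriting shows that the kernel of $\mathbb Q[N]\otimes_{\mathbb Q[N_1]}W\to K$ is generated by the elements $t\otimes w-1\otimes tw$, where $w$ runs over generators of $W\cap V_{0,d-1}$. This gives a finite presentation of $K$. Changing generators completes (1).

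For (3), suppose first that $N'$ has finite index. Then $\mathbb Q[N]^k$ is free of finite rank over $\mathbb Q[N']$, and we apply (1) over $N'$. Otherwise, as $N$ is nilpotent, $N'$ lies in the kernel $N_1$ of an epimorphism $N\to\mathbb Z$. We compute $K\cap\mathbb Q[N_1]^k=W\cap V_{0,0}$ and use induction. ∎

## 3. Closure operators on nilpotent groups

A *closure operator* on an $N$-set $\Omega$ is a monotone map $\operatorname{cl}$ on subsets of $\Omega$ with the following properties:

- $U\subseteq\operatorname{cl}U=\operatorname{cl}\operatorname{cl}U$;
- $\operatorname{cl}(gU)=g\operatorname{cl}U$ for $g\in N$;
- every point of $\operatorname{cl}U$ lies in the closure of a finite subset of $U$.

A *character* is a homomorphism $N\to\mathbb R$.

**Lemma 2.** *Let $N$ be finitely generated nilpotent, and let $\operatorname{cl}$ be a closure operator on $\Omega=N\times\{1,\dots,k\}$. Suppose that $\operatorname{cl}\{(g,i):\chi(g)\le0\}=\Omega$ for every nonzero character $\chi$. Then $\operatorname{cl}B=\Omega$ for some finite set $B$.*

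The abelian case is the argument of Bieri and Strebel [BS]. The inductive step plays quadratic growth of commutators against a linear error, an idea also used in [S, BoCM]. For a related result on expansive actions of the Heisenberg group, see [E].

*Proof.* Passing to the operator $U\mapsto\{g:\{g\}\times\{1,\dots,k\}\subseteq\operatorname{cl}(U\times\{1,\dots,k\})\}$, we may assume $\Omega=N$. We induct on the nilpotency class.

Let $N$ be abelian, and let $\pi:N\to\mathbb Z^n$ be onto with finite kernel. We may assume $n\ge1$. For each unit vector $u\in\mathbb R^n$, the hypothesis and invariance give a finite set $L$ with $1\in\operatorname{cl}L$ and $\langle u,\pi l\rangle<0$ for all $l\in L$. By compactness of the sphere, there are $\delta,r>0$ such that $L$ can always be chosen with $\langle u,\pi l\rangle\le-\delta$ and $|\pi l|\le r$.

If $|\pi g|>r^2/(2\delta)$, take $u=\pi g/|\pi g|$. Then $g\in\operatorname{cl}(gL)$, and for $l\in L$,

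$$|\pi(gl)|^2\le|\pi g|^2-2\delta|\pi g|+r^2<|\pi g|^2.$$

By induction on the integer $|\pi g|^2$, the finite set $\{g:|\pi g|\le r^2/(2\delta)\}$ has closure $N$.

Now let $N$ have class at least $2$, and let $Z$ be the last nontrivial term of its lower central series. Closures of $Z$-invariant sets are $Z$-invariant, so $\operatorname{cl}$ induces an operator on $N/Z$ satisfying the hypothesis. By induction, $\operatorname{cl}(ZB)=N$ for some finite $B$.

Fix a finite symmetric generating set of $N$, with word length $|\cdot|$. There is a finite set $T\subset Z$ containing $1$ such that $sB\subseteq\operatorname{cl}(TB)$ for every generator $s$. Since $T$ is central, $gB\subseteq\operatorname{cl}(T^nB)$ implies $sgB\subseteq\operatorname{cl}(T^nsB)\subseteq\operatorname{cl}(T^{n+1}B)$. Hence

$$gB\subseteq\operatorname{cl}(T^{|g|}B)\qquad(g\in N). \tag{2}$$

The abelian group $Z$ is generated by finitely many central commutators $[a,b]$, and these satisfy $[a,b]^{p^2}=[a^p,b^p]$. So $|z|=O(\|z\|^{1/2})$ on $Z$, where $\|\cdot\|$ is a word length of $Z$. By (2), there is a constant $C$ such that

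$$zB\subseteq\operatorname{cl}\Big(\bigcup\{z'B:z'\in Z,\ \|z'\|\le C\|z\|^{1/2}\}\Big)\qquad(z\in Z).$$

If $\|z\|>C^2$, each $z'$ here is shorter than $z$. By induction on $\|z\|$, the closure of the finite set $\bigcup_{\|z\|\le C^2}zB$ contains $ZB$. It is therefore $N$. ∎

## 4. A local–global principle

### 4.1 Systems and obstructions

A *system* consists of:

- a finitely generated torsion-free nilpotent group $N$;
- a free $N$-set $\Omega$ with finitely many orbits;
- a $\mathbb Q[N]$-submodule $K$ of $\mathbb Q\Omega$, the finitely supported functions $\Omega\to\mathbb Q$;
- an $N$-invariant, locally finite, undirected graph with vertex set $\Omega$;
- an $N$-invariant subset of $\Omega$, whose elements are called *roots*.

These data have finite descriptions. Connectivity of a subset of $\Omega$ refers to the induced subgraph. A subset is *rooted* if each of its components contains a root. A *solution* is a nonzero $f\in K$ with $f\ge0$ and rooted support.

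An *exponential obstruction* is a nonzero function $\varphi:\Omega\to\mathbb R_{\ge0}$ such that

- $\sum_\omega\varphi(\omega)f(\omega)=0$ for all $f\in K$, and
- $\varphi(g\omega)=e^{\chi(g)}\varphi(\omega)$ for some character $\chi$, possibly zero.

Its *domain* is its support.

A *height* is a function $h:\Omega\to\mathbb R\cup\{-\infty\}$, not identically $-\infty$, with $h(g\omega)=\chi(g)+h(\omega)$ for some character $\chi\ne0$. Its *domain* is $\{h>-\infty\}$. It is *integral* if its finite values are integers.

For $c\in\mathbb R$, the *level system* of $h$ at $c$ has group $\ker\chi$, set $h^{-1}(c)$, the induced graph, and module

$$\{f|_{h^{-1}(c)}: f\in K,\ h\le c\text{ on }\operatorname{supp}f\}.$$

Its roots are the points of $h^{-1}(c)$ that are roots of the original system or are adjacent to a point of smaller height. We call $h$ a *height obstruction* if none of its level systems has a solution.

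An *obstruction* is an obstruction of either kind. Its domain is nonempty and $N$-invariant.

**Lemma 3.** *Suppose a system has an obstruction with domain $D$.*

1. *Every solution vanishes on $D$.*
2. *Some finite set $F\subset\Omega$ is not contained in the support of any nonnegative $f\in K$ with connected support.*

*Proof.* For an exponential obstruction, every nonnegative $f\in K$ vanishes on $D$. This gives both claims.

Let $h$ be a height obstruction, and let $f\in K$ be nonnegative with support meeting $D$. Let $c$ be the maximum of $h$ on $\operatorname{supp}f$, and let $f_c$ be the restriction of $f$ to level $c$. Each component of $\operatorname{supp}f_c$ is either a whole component of $\operatorname{supp}f$ or adjacent to a point of smaller height.

If $f$ is a solution, then in both cases the component contains a root of the level system. So $f_c$ solves that system, a contradiction. This proves (1).

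For (2), let $F$ consist of two points of $D$ of different heights. If $\operatorname{supp}f$ is connected and contains $F$, only the second case occurs. Again $f_c$ solves the level system, a contradiction. ∎

### 4.2 There are no other obstructions

**Proposition 4.** *Suppose that $\Omega\neq\emptyset$ and the system has no obstruction.*

1. *If $\Omega$ is rooted, the system has a solution.*
2. *If $\Omega$ is connected and has no roots, every finite $F\subset\Omega$ lies in the support of a nonnegative $f\in K$ with connected support.*

*Proof.* **Step 1: a closure operator.** For $U\subseteq\Omega$, call $f\in K$ *$U$-admissible* if $f\ge0$ outside $U$ and each component of $\operatorname{supp}f\setminus U$ contains a root or a point adjacent to $U$. Put

$$\operatorname{cl}U=U\cup\bigcup\{\operatorname{supp}f: f\text{ is }U\text{-admissible}\}.$$

A $U$-admissible element is $U'$-admissible for every $U'\supseteq U$: follow a path towards a root or towards $U$, stopping if it is about to enter $U'$. It is also $U_0$-admissible for some finite $U_0\subseteq U$. Sums of $U$-admissible elements are $U$-admissible, with no cancellation outside $U$. So every finite subset of $\operatorname{cl}U\setminus U$ lies in the support of a single $U$-admissible element.

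To see that $\operatorname{cl}$ is a closure operator, it remains to check idempotence. Let $f$ be $(\operatorname{cl}U)$-admissible. Then $f$ is $(U\cup U_1)$-admissible for some finite $U_1\subseteq\operatorname{cl}U\setminus U$. Choose a $U$-admissible $f'$ that is positive on $U_1$.

For large $m$, the element $f+mf'$ is nonnegative outside $U$, and its support there is $(\operatorname{supp}f\cup\operatorname{supp}f')\setminus U$. Within this set, every point is joined to a root, to a neighbour of $U$, or to $\operatorname{supp}f'\setminus U$. Since $f'$ is $U$-admissible, so is $f+mf'$. Hence $\operatorname{supp}f\subseteq\operatorname{cl}U$.

**Step 2: a finite set has closure $\Omega$.** Identify $\Omega$ with $N\times\{1,\dots,k\}$. Fix a character $\chi\ne0$ and put $H_c=\{(g,i):\chi(g)\le c\}$. Suppose $\operatorname{cl}H_0\ne\Omega$. Since $gH_c=H_{c+\chi(g)}$, the function

$$h(\omega)=\inf\{c:\omega\in\operatorname{cl}H_c\}$$

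is a height. It is not an obstruction. So for some $c$ there is $f\in K$, with $h\le c$ on its support, whose restriction to level $c$ solves the level system.

This $f$ is $\{h<c\}$-admissible, hence $U_0$-admissible for a finite $U_0\subseteq\{h<c\}$. Choose $c'<c$ with $U_0\subseteq\operatorname{cl}H_{c'}$. Then $\operatorname{supp}f\subseteq\operatorname{cl}H_{c'}$, although $\operatorname{supp}f$ contains a point of height $c$. This contradiction shows that $\operatorname{cl}H_0=\Omega$.

By Lemma 2, $\operatorname{cl}B=\Omega$ for some finite $B$. Enlarge $B$ so that it meets every orbit.

**Step 3: some nonnegative element of $K$ is positive on $B$.** Suppose not. Let $K_{\mathbb R}\subseteq\mathbb R\Omega$ be the real span of $K$. Rational points are dense in rational subspaces, so every element of $K_{\mathbb R}$ has the same sign pattern as some element of $K$. Hence the convex cone

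$$\mathcal T=\{f|_B:f\in K_{\mathbb R},\ f\ge0\text{ outside }B\}$$

misses the open positive orthant of $\mathbb R^B$. There is thus a nonzero linear form $\psi$ on $\mathbb R^B$, with nonnegative coefficients, such that $\psi\le0$ on $\mathcal T$.

Let $\mathcal P=\{p-f:p\in\mathbb R\Omega,\ p\ge0,\ f\in K_{\mathbb R}\}$. If $p-f$ is supported in $B$, then $f|_B\in\mathcal T$, so $\psi(p-f)\ge0$. For each $\omega\notin B$, Step 2 gives $f_\omega\in K$ with $f_\omega(\omega)=1$ and $f_\omega\ge0$ outside $B$. Then $-\omega=(f_\omega-\omega)-f_\omega$ lies in $\mathbb R^B+\mathcal P$. So $\mathbb R^B+\mathcal P=\mathbb R\Omega$, and Riesz's theorem extends $\psi$ to a form that is nonnegative on $\mathcal P$.

Consequently the closed, convex, $N$-invariant cone

$$\mathcal C=\{\varphi\in\mathbb R_{\ge0}^{\Omega}:\varphi\text{ annihilates }K\}$$

is nonzero. Every $\varphi\in\mathcal C$ satisfies $\varphi(\omega)\le\sum_{b\in B}|f_\omega(b)|\varphi(b)$ for $\omega\notin B$. Therefore $\ell(\varphi)=\sum_{b\in B}\varphi(b)$ is positive on $\mathcal C\setminus\{0\}$, and the base $\mathcal C\cap\{\ell=1\}$ is compact in the product topology.

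We now find a common eigenvector in $\mathcal C$, by the fixed-ray argument of Margulis and Conze–Guivarc'h [Ma, CG]. Take a central series $1=Z_0\le\dots\le Z_m=N$ with cyclic factors, and put $\mathcal C_0=\mathcal C$. Suppose $\mathcal C_j$ is a nonzero closed convex $N$-invariant subcone on which each element of $Z_j$ acts as a scalar. Write $Z_{j+1}=\langle Z_j,z\rangle$.

Schauder–Tychonoff, applied to $\varphi\mapsto z\varphi/\ell(z\varphi)$ on the base of $\mathcal C_j$, gives a nonzero $\varphi\in\mathcal C_j$ with $z\varphi=\lambda\varphi$. For $g\in N$, write $zg=gzy$, where $y\in Z_j$ acts as a scalar $\mu>0$. Then $g^n\varphi$ is an eigenvector of $z$ with eigenvalue $\mu^n\lambda$. Compactness of the base bounds the eigenvalues of $z$ on $\mathcal C$ away from $0$ and $\infty$, so $\mu=1$.

Thus $\mathcal C_{j+1}=\{\varphi\in\mathcal C_j:z\varphi=\lambda\varphi\}$ is $N$-invariant, and the induction continues. A nonzero element of $\mathcal C_m$ is an exponential obstruction, contrary to hypothesis.

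**Step 4: conclusion.** In case (1), choose a finite rooted set $F'\supseteq B$. In case (2), choose a finite connected set $F'\supseteq B\cup F$. Summing translates of the element from Step 3 gives a nonnegative $f_0\in K$ that is positive on $F'$. Choose a $B$-admissible $f_1$ that is positive on $\operatorname{supp}f_0\setminus B$.

For large $m$, the element $f=f_1+mf_0$ is nonnegative, and its support is $B\cup\operatorname{supp}f_1$. This support contains $F'$, and each of its points is joined within it to a root or to $B\subseteq F'$. So it is rooted in case (1) and connected in case (2). ∎

### 4.3 Integral heights suffice

The next proof adapts the usual argument that initial ideals are constant on the cones of a Gröbner fan.

**Lemma 5.** *A system with a height obstruction has an integral one.*

*Proof.* Let $h$ be a height obstruction, with character $\chi$ and domain $D$. Let $K'\le\mathbb QD$ consist of the restrictions to $D$ of the elements of $K$. The level modules of any height with domain $D$ can be computed from $K'$ in place of $K$. For nonzero $f\in\mathbb QD$, let $\operatorname{in}(f)$ be its restriction to the highest $h$-level meeting its support.

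Choose a $\mathbb Z$-basis $\lambda_1,\dots,\lambda_r$ of $\chi(N)$ consisting of positive numbers, and put $N^+=\chi^{-1}(\sum_i\mathbb N\lambda_i)$. The ring $\mathbb Q[N^+]$ is an iterated skew polynomial ring over $\mathbb Q[\ker\chi]$, so it is Noetherian.

Let $D^+$ consist of the $N^+$-translates of a set of orbit representatives of $D$. Every finite subset of $D$ has a translate in $D^+$. On $D^+$, the function $h$ takes only finitely many values below any given bound. Put $K^+=K'\cap\mathbb QD^+$. Choose $g_1,\dots,g_m\in K^+$ such that the $\operatorname{in}(g_i)$ generate the $\mathbb Q[N^+]$-module spanned by all $\operatorname{in}(f)$ with $0\ne f\in K^+$.

The functions $h':D\to\mathbb R$ satisfying $h'(g\omega)=\chi'(g)+h'(\omega)$ for some character $\chi'$ form a finite-dimensional space defined over $\mathbb Q$. Those that are constant on every $h$-level form a rational subspace containing $h$. Choose a rational $h'$ in this subspace so close to $h$ that $\chi'\ne0$ and

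$$h(\omega)<h(\omega')\ \Longrightarrow\ h'(\omega)<h'(\omega') \tag{3}$$

whenever $\omega,\omega'\in D$ are adjacent or lie in the support of the same $g_i$. Up to translation, these are finitely many strict inequalities. Scale $h'$ to be integral and extend it by $-\infty$.

*Claim.* Let $f\in K'$ satisfy $h'\le c$ on its support. Then the restriction $p$ of $f$ to $\{h'=c\}$ is a sum of elements $\operatorname{in}(f_j)$, with $f_j\in K'$, lying on distinct $h$-levels.

To prove the claim, translate so that $f_0=f\in K^+$. Given $f_j\ne0$, write

$$\operatorname{in}(f_j)=\sum_\nu q_\nu x_\nu\operatorname{in}(g_{i_\nu}),\qquad q_\nu\in\mathbb Q,\ x_\nu\in N^+,$$

discarding all terms not on the $h$-level of $\operatorname{in}(f_j)$. Set $f_{j+1}=f_j-\sum_\nu q_\nu x_\nu g_{i_\nu}\in K^+$. The top $h$-level strictly decreases, so the sequence reaches $0$.

Let $c_j$ be the constant value of $h'$ on the $h$-level of $\operatorname{in}(f_j)$. By (3), the element $f_j-f_{j+1}-\operatorname{in}(f_j)$ is supported in $\{h'<c_j\}$. By induction, $h'\le c$ on every $\operatorname{supp}f_j$, so $c_j\le c$. Restricting $f=\sum_j(f_j-f_{j+1})$ to $\{h'=c\}$ gives $p=\sum_{j:\,c_j=c}\operatorname{in}(f_j)$. This proves the claim.

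Suppose that such a $p$ solves a level system of $h'$. The heights $h$ and $h'$ compare adjacent points in the same way, including ties. So they define the same roots in their level systems, and the support of each summand $\operatorname{in}(f_j)$ is a union of components of $\operatorname{supp}p$. Each summand therefore solves a level system of $h$, which is impossible. Hence $h'$ is an obstruction. ∎

### 4.4 The algorithm

**Proposition 6.**

1. *There is a procedure which, given a system, halts exactly when the system has an obstruction, and then outputs the domain of one.*
2. *It is decidable whether a system has a solution.*

*Proof.* We prove both statements by induction on the Hirsch length of $N$.

(1) An exponential obstruction is determined by its values on orbit representatives and by the values of $e^\chi$ on a basis of the largest torsion-free abelian quotient of $N$. It annihilates $K$ exactly when it annihilates the generators of $K$. So for each of the finitely many possible domains, Tarski's theorem decides whether one exists.

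If there is none, enumerate the integral heights $h$, which suffices by Lemma 5. (If $N=1$ there are no heights.) Write $\chi(N)=d\mathbb Z$ with $d>0$, and $N=\ker\chi\rtimes\langle t\rangle$ with $\chi(t)=d$. Translation by $t$ matches solutions at levels $c$ and $c+d$, so only the levels $c=0,\dots,d-1$ need testing.

For each such $c$, choose orbit representatives of the domain with heights in $(c-d,c]$. On the domain, the condition $h\le c$ then means that the $t$-degree is at most $0$. The level module is therefore a coordinate projection of the module that Lemma 1(2) computes from $K'$. Since $\ker\chi$ has smaller Hirsch length, we can decide by induction whether the level system has a solution. Thus we can decide whether $h$ is an obstruction.

(2) We use a further induction on the number of orbits. If $\Omega$ is empty, there is no solution. If all solutions are known to vanish on a nonempty invariant set $D$, we delete $D$, replace $K$ by $K\cap\mathbb Q(\Omega\setminus D)$ using Lemma 1(1), and recurse.

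This applies to the union of the rootless components of $\Omega$, which can be read off from the finite quotient graph. So assume that $\Omega$ is rooted. Run procedure (1) in parallel with a search through $K$ for a solution. By Proposition 4(1), one of the two halts. If a solution is found, we are done. If an obstruction is found, Lemma 3(1) lets us delete its domain. ∎

## 5. Proof of Theorem A

Let $G$, $A$ and $Q$ be as in (1). By enumerating finite-index subgroups, find a torsion-free nilpotent subgroup $\Gamma$ of finite index in $Q$.

Paths not described as directed may traverse edges backwards, reading inverse labels. Let $H\le Q$ be the image of the group of labels of closed paths at the base vertex $p_0$ of $\mathcal A$.

Form the graph on $Q\times V(\mathcal A)$ that has an edge $(q,p)\to(q\bar a,p')$, labelled $a$, for each $q\in Q$ and each edge $p\to p'$ of $\mathcal A$ labelled $a$. Here $\bar a$ is the image of $a$ in $Q$. Let $X$ be the connected component of $(1,p_0)$. The group $H$ acts freely on $X$ with quotient $\mathcal A$. Put $N=H\cap\Gamma$, which has finite index in $H$.

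Let $\Omega$ be the edge set of $X$. Two edges are adjacent if they share an endpoint, and there are no roots. The graph on $\Omega$ is connected.

Reading labels gives a homomorphism $\pi_1(X,(1,p_0))\to A$. Since $A$ is abelian, it induces a map $\operatorname{ev}:H_1(X;\mathbb Z)\to A$. A closed path at $(q,p)$ with label $w$ is sent to the conjugate of $w$ by $q$, so $\operatorname{ev}$ is $H$-equivariant. Define

$$K=\ker(\operatorname{ev}\otimes\mathbb Q)\le H_1(X;\mathbb Q)\le\mathbb Q\Omega.$$

This completes the definition of a system.

**The module $K$ is computable.** The group $\pi_1(X)$ is the kernel of $\pi_1(\mathcal A)\to H$. A finite presentation of $H$ therefore gives $\mathbb Z[H]$-generators of $H_1(X;\mathbb Z)$. Translating them by a transversal gives $\mathbb Z[N]$-generators $z_1,\dots,z_m$.

The module $R/[R,R]$ is the first homology of the Cayley graph of $Q$ with respect to $E$. Hence $A\otimes\mathbb Q$ embeds in the quotient of the chain module $\mathbb Q[Q]^E$ by the submodule generated by the chains of the words in $\mathcal W$. This quotient is an explicit finitely presented $\mathbb Q[\Gamma]$-module, and the embedding is computed by tracing words in the Cayley graph.

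Lemma 1(1) now gives the $\mathbb Q[\Gamma]$-linear relations among the $\operatorname{ev}(z_j)$, and Lemma 1(3) gives the $\mathbb Q[N]$-linear ones. The corresponding combinations of the $z_j$ generate $K$.

**Lemma 7.** *The following are equivalent.*

1. *$\Sigma(\mathcal A)$ is a group.*
2. *Every finite subset of $\Omega$ lies in the support of a nonnegative $f\in K$ with connected support.*
3. *Some nonnegative $f\in K$ has connected support that projects onto the edge set of $\mathcal A$.*

*Proof.* (1)⇒(2). Each edge of $\mathcal A$ lies on a closed directed path with label $1$. So any backward step can be replaced by a directed path with the same endpoints and label. Take a path $\gamma$ in $X$ that traverses each of the given edges forwards, and replace all backward steps in $\gamma\gamma^{-1}$. The result is a closed directed path with label $1$. Its chain is the required $f$.

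(2)⇒(3) is immediate.

(3)⇒(1). Multiply $f$ by a positive integer so that it is integral and $\operatorname{ev}(f)$ is trivial in $A$. The multigraph with edge multiplicities $f$ is connected and balanced, so it has an Euler circuit. This projects to a closed directed path with label $1$ that uses every edge of $\mathcal A$. Every backward step in $\mathcal A$ can again be replaced by a directed path, so $\Sigma(\mathcal A)$ is closed under inversion. ∎

By Lemma 3(2), Proposition 4(2) and Lemma 7, the semigroup $\Sigma(\mathcal A)$ is a group exactly when the system has no obstruction. Search for an element as in Lemma 7(3), and run Proposition 6(1) in parallel. Exactly one search halts, which decides whether $\Sigma(\mathcal A)$ is a group.

Finally, $1\in\Sigma(\mathcal A)$ if and only if $\Sigma(\mathcal A')$ is a group for some subautomaton $\mathcal A'$ with the same base vertex. For the forward implication, take the edges of a closed directed path with label $1$. There are finitely many subautomata to test. ∎

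## 6. Proof of Theorem B

Write $P=\Lambda\rtimes\mathbb Z^4$, where $\Lambda=\mathcal O^4$ and $n\cdot v=(x^{n_1}v_1,\dots,x^{n_4}v_4)$. Let $b_1,\dots,b_4$ be the standard $\mathcal O$-basis of $\Lambda$, and let $\varepsilon_1,\dots,\varepsilon_4$ be the standard basis of $\mathbb Z^4$.

With $y=x+x^{-1}$, the equation $x^4-x^3-x^2-x+1=0$ becomes $y^2-y-3=0$. The roots are therefore $\lambda^{\pm1}$, with $\lambda>1$, and $e^{\pm\mathrm i\theta}$, with $2\cos\theta=(1-\sqrt{13})/2$. The field $\mathbb Q(e^{\mathrm i\theta})$ is nonreal and contains $\sqrt{13}$, so the polynomial is irreducible. Since $e^{\mathrm i\theta}$ has the conjugate $\lambda>1$, the number $\theta/\pi$ is irrational.

For $\xi\in\operatorname{Hom}(\Lambda,\mathbb R)$, put $u_i(j)=\xi(x^jb_i)$ for $j\in\mathbb Z$. These four sequences determine $\xi$, and they have the form

$$u_i(j)=\alpha_i\lambda^j+\beta_i\lambda^{-j}+\rho_i\sin(j\theta+\psi_i).$$

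Let $\sigma:\mathcal O\to\mathbb C$ be the embedding with $\sigma(x)=e^{\mathrm i\theta}$. Put $\xi_0(v)=\sum_i\operatorname{Re}(\zeta_i\sigma(v_i))$, choosing $\zeta\in\mathbb C^4$ outside countably many real hyperplanes so that $\xi_0$ is injective. For $\xi_0$, each $u_i$ is a nonzero pure sine. So we can fix an integer $\kappa>0$ such that, for $\xi_0$,

$$|u_i(j)|\le\kappa\max\{|u_{i'}(j')|,|u_{i'}(j'+1)|\}\qquad\text{for all }i,i',j,j'. \tag{4}$$

### 6.1 Simulating counter machines

A *program* is a finite set of states with finitely many transitions $(q,v,m,q')$, where $v\in\Lambda$ and $m\in\mathbb Z^4$. For each $\xi$ it defines a digraph $\mathcal G_\xi$ on the pairs $(q,n)$ with $n\in\mathbb Z^4$. The transition $(q,v,m,q')$ gives an edge

$$(q,n)\to(q',n+m)\qquad\text{whenever }v=0\text{ or }\xi(n\cdot v)>0.$$

Chains through fresh states implement conjunctions of guards, and parallel chains implement disjunctions. These replacements do not affect the existence of directed cycles. We may therefore use conjunctions of guards $|\xi(n\cdot v)|>|\xi(n\cdot w)|$ with $v\ne\pm w$.

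It is undecidable whether a deterministic two-counter machine, started with zero counters, reaches its halting state [Mi]. We may assume that the halting state has no instruction and that the machine empties its counters before halting.

**Lemma 8.** *From such a machine one can compute a program with the following properties. If the machine halts, $\mathcal G_\xi$ has a directed cycle for every $\xi\ne0$. If it does not halt, $\mathcal G_{\xi_0}$ is acyclic.*

*Proof.* Write $U_i=|u_i(n_i)|$ and $U_i^+=|u_i(n_i+1)|$. The coordinates $n_1,n_2$ will hold the counters, $U_3$ is a threshold for zero tests, and $n_4$ is a clock.

Use the states of the machine and one extra trap state. The first three rows below, for $i\in\{1,2\}$, change state as the machine's instructions do.

| Transition | Guard | Move |
|---|---|---|
| increment counter $i$ | $U_i^+>U_3$ | $\varepsilon_i+\varepsilon_4$ |
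| counter $i$ is zero | $U_i<U_3$ | $\varepsilon_4$ |
| counter $i$ is nonzero; decrement it | $U_i>U_3$ | $-\varepsilon_i+\varepsilon_4$ |
| loop at the halting state | none | $-\varepsilon_4$ |
| *reset*, from halting to initial state | $U_1<U_3$ and $U_2<U_3$ | $0$ |
| loop at the trap, for each $i\ne j$ in $\{1,\dots,4\}$ | $U_i>\kappa U_j$ and $U_i>\kappa U_j^+$ | $0$ |

Suppose the machine halts, with counter values at most $L$, where $L\ge1$. Let $\xi\ne0$. If some $u_i$ is unbounded, or some $u_j$ vanishes identically, then a trap loop is enabled at some $n$.

Otherwise $u_i(j)=\rho_i\sin(j\theta+\psi_i)$ with all $\rho_i>0$. Let

$$\eta=\min\{\rho_i|\sin j\theta|: i=1,2,\ 1\le j\le L\}>0.$$

Orbits of an irrational rotation are dense. So we can choose $n_3$ with $0<|u_3(n_3)|<\eta$. For $i=1,2$ we can then choose $n_i$, with $n_i\theta+\psi_i$ close enough to $0$ modulo $2\pi$, such that

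$$|u_i(n_i)|<|u_3(n_3)|<|u_i(n_i+j)|\qquad(1\le j\le L).$$

Starting there, we follow the halting run, rewind the clock and reset. This is a directed cycle.

Conversely, suppose $\mathcal G_{\xi_0}$ has a directed cycle. By (4), it uses no trap loop. It must use a reset. Otherwise it would either stay at the halting state, where $n_4$ decreases, or avoid that state, in which case $n_4$ increases.

Let $n^\circ$ be the position just after a reset, and follow the cycle to the next reset. The value $U_3$ stays constant, and $|u_i(n_i^\circ)|<U_3$ for $i=1,2$. The guards preserve the invariant

$$n_i\ge n_i^\circ,\qquad |u_i(j)|>U_3\ \text{ for }n_i^\circ<j\le n_i\qquad(i=1,2).$$

So the zero guard holds exactly when $n_i=n_i^\circ$, and the nonzero guard holds exactly when $n_i>n_i^\circ$. The path therefore follows the true run of the machine, with counters $n_i-n_i^\circ$. It reaches the halting state, so the machine halts. ∎

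### 6.2 From programs to positive relations

Write the elements of $P$ as $X^vt^n$, with $t^nX^v=X^{n\cdot v}t^n$. Given a program, let $M$ be the free $\mathbb Z[P]$-module with one generator $e_q$ for each state, including the fresh states. The elements $e_{q,n}=t^ne_q$ form a $\mathbb Z[\Lambda]$-basis of $M$. We call them *basic*.

Put $\Delta=\sum_b(X^b+X^{-b})$, where $b$ runs over a $\mathbb Z$-basis of $\Lambda$. Let $Y\subset M$ be the finite set consisting of:

- (Y1) $e_q$, for all states $q$;
- (Y2) $\Delta e_q-t^me_{q'}$, for all states $q,q'$ and all $m\in\{0,\pm\varepsilon_1,\dots,\pm\varepsilon_4\}$;
- (Y3) $t^me_{q'}-(4-X^{-v})e_q$, for all transitions $(q,v,m,q')$.

Let $C$ be the additive monoid generated by the $P$-translates of $Y$.

**Lemma 9.**

1. *If $\mathcal G_{\xi_0}$ is acyclic, no nonempty sum of $P$-translates of elements of $Y$ is zero.*
2. *If $\mathcal G_\xi$ has a directed cycle for every $\xi\ne0$, then $C=M$.*

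*Proof.* (1) A given sum involves only finitely many pairs $(q,n)$. By acyclicity, we can assign them weights $a(q,n)>0$ that grow by a factor greater than $4$ along every edge of $\mathcal G_{\xi_0}$ between them. On the corresponding $\mathbb Z[\Lambda]$-submodule, define an additive map by

$$\varphi_s(X^we_{q,n})=\exp(s\xi_0(w))\,a(q,n).$$

We check that every summand has positive image for large $s$. Multiplication by $X^w$ does not change the sign, so consider a summand $t^ny$ with $y\in Y$. For (Y1) positivity is clear. For (Y2) the image tends to $+\infty$, since $\xi_0\ne0$. For (Y3) the image is

$$a(q',n+m)-4a(q,n)+\exp(-s\xi_0(n\cdot v))\,a(q,n).$$

If the transition is enabled at $n$, this is positive by the choice of weights. Otherwise $\xi_0(n\cdot v)<0$, because $\xi_0$ is injective, and the expression tends to $+\infty$. So the sum is nonzero.

(2) Let $\Pi=\mathbb N[\Lambda]\setminus\{0\}$, and write $|p|$ for the sum of the coefficients of $p\in\Pi$. Chaining translates of (Y2) shows:

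$$\text{for all basic }y,y'\text{ there is }p\in\Pi\text{ with }py-y'\in C. \tag{5}$$

Fix a basic element $e$. Suppose that $-pe\in C$ for some $p\in\Pi$. Adding translates of $e$ and then translating gives $-e\in C$. Then (5) and (Y1) give $C=M$. So assume that $C$ is disjoint from $-\Pi e$. We derive a contradiction.

By Zorn's lemma, choose a $\Lambda$-invariant submonoid $C'\supseteq C$ of $M$ that is maximal among those disjoint from $-\Pi e$. If neither $z$ nor $-z$ lay in $C'$, maximality would give

$$-p_1e=c_1+r_1z,\qquad -p_2e=c_2-r_2z,\qquad p_i,r_i\in\Pi,\ c_i\in C'.$$

As $\Lambda$ is abelian, this implies $-(r_2p_1+r_1p_2)e\in C'$, which is false. Hence $y\le z\iff z-y\in C'$ defines a total preorder on $M$, invariant under addition and under $\Lambda$. We have $e>0$, and (5) then gives $y>0$ for every basic $y$.

The set $\{v\in\Lambda:X^ve<e\}$ is closed under addition and omits $0$. It consists of lattice points, so its convex hull also omits $0$. Choose $\xi\ne0$ that is nonpositive on this set. If $\xi(v)<0$, then $-v$ is not in the set. Thus

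$$\xi(v)<0\ \Longrightarrow\ X^ve\le e. \tag{6}$$

We claim that $X^{-v}y\le2y$ whenever $y$ is basic and $\xi(v)>0$. Suppose not. Then $2^jy\le X^{-jv}y$ for all $j\ge1$. By (5), choose $p,p'\in\Pi$ with $y\le pe$ and $e\le p'y$. By totality, $e\le|p'|X^wy$ for some $w\in\Lambda$. For large $j$, (6) gives $X^{w-jv}pe\le|p|e$. Therefore

$$2^jy\le X^{-jv}y\le X^{-jv}pe\le|p|X^{-w}e\le|p||p'|\,y.$$

For large $j$ this contradicts $y>0$. The claim follows, and its conclusion also holds for $v=0$.

By the claim and (Y3), every edge $(q,n)\to(q',n')$ of $\mathcal G_\xi$ satisfies $e_{q',n'}\ge2e_{q,n}$. Going around a directed cycle gives $y\ge2^ly$ for some basic $y$ and some $l\ge1$. This contradicts $y>0$. ∎

### 6.3 Conclusion

For $r\ge1$, the subgroup $(r\Lambda)\rtimes\mathbb Z^4$ of $P$ is isomorphic to $P$ and has index $r^{16}$. The module $\mathbb Z[P]$ is free of rank $r^{16}$ over its group ring. So for every $k$, the group $\mathbb Z[P]^k\rtimes P$ embeds effectively in $\mathbb Z[P]\rtimes P=\mathbb Z\wr P$. It suffices to construct instances in these groups.

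Given a machine, construct its program and the set $Y$. Let $T$ be a finite symmetric generating set of $P$.

**The Group Problem.** In $M\rtimes P$, the set $Y\cup T$ generates the semigroup $C\rtimes P$. If the machine halts, Lemmas 8 and 9 show that this is the whole group. If it does not halt, then $e_q\in C$ but $-e_q\notin C$, so the semigroup is not a group.

**The Identity Problem.** Adjoin a new free generator $e_*$ to $M$, and fix one element $e=e_q$ of type (Y1). In $(M\oplus\mathbb Z[P]e_*)\rtimes P$, identify a module element $z$ with $(z,1)$, and put

$$S=Y\cup\{e-e_*\}\cup\{(e_*,s),\ 2e_*-se_*: s\in T\}.$$

Suppose a nonempty word over $S$ equals $1$. The coefficient sum of the $e_*$-coordinate is a homomorphism to $\mathbb Z$, and it takes the value $1$ on every letter of the last family. So the word contains a letter from $Y\cup\{e-e_*\}$. Its $M$-coordinate is then a nonempty sum of translates of elements of $Y$, and this sum is zero. By Lemmas 8 and 9, the machine halts.

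Conversely, suppose the machine halts. Then $-e\in C$, so there is a relation

$$e+\sum_\nu h_\nu y_\nu=0,\qquad h_\nu\in P,\ y_\nu\in Y. \tag{7}$$

Choose a closed walk $1=g_0,g_1,\dots,g_l=1$ with $l\ge1$ that visits every $h_\nu$, where $g_j=g_{j-1}s_j$ and $s_j\in T$. The word $(e_*,s_1)\cdots(e_*,s_l)$ has value $\sum_{j=0}^{l-1}g_je_*$. Inserting a module letter $z$ at position $g_j$ of the walk adds $g_jz$ to this value.

Inserting $2e_*-s_je_*$ at $g_{j-1}$ replaces one term $g_je_*$ by $2g_{j-1}e_*$. Doing this as often as needed for $j=l-1,\dots,1$ gives a word with value $ae_*$, where $a=2^l-1$. Now insert $a$ copies of $e-e_*$ at $g_0$, and $a$ copies of each $y_\nu$ at $h_\nu$. By (7), the resulting word equals $1$.

Thus $1\in S^+$ if and only if the machine halts. This proves Theorem B. ∎

**Remark 10.** Subgroup Membership is decidable in $\mathbb Z\wr P$. Given $H=\langle S\rangle$, compute a finite presentation, on the generators $S$, of its image $P_1\le P$. The values of the relators generate $H\cap\mathbb Z[P]$ as a $\mathbb Z[P_1]$-module. Membership in $H$ thus reduces to membership in $P_1$ and to submodule membership in a free $\mathbb Z[P_1]$-module of finite rank. Extending scalars to $\mathbb Z[P]$ does not change the answer to the latter question. Submodule membership over the integral group ring of a polycyclic group is decidable [BaCM].
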